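\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\divis}{div}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}

\title{A short proof of the strong asymptotics for the matrix valued orthogonal polynomials of the $3\times 3$-periodic hexagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuijlaars found the large degree behavior of the matrix valued orthogonal polynomials (MVOP) attached to a class of $3\times3$-periodic lozenge tilings of the regular hexagon. His proof solves an equilibrium problem on the spectral curve and then applies the steepest descent method to a Riemann-Hilbert problem of size $6\times 6$. We give a proof that needs neither step. The orthogonality amounts to an identity with three terms, which play symmetric roles on the spectral curve. The residue theorem turns this identity into an integral equation with an exponentially small scalar kernel, and the inhomogeneous term of that equation is the limit. The $g$-function comes from an explicit product of tangents, and the limiting zero distribution from a periodized hyperbolic secant. We also show that for odd degrees the error term needs a correction at two branch points.
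\end{abstract}

\section{Introduction and statement of results}

This paper gives a new proof of the two main theorems of Kuijlaars \cite{Kui24}. They are a strong asymptotic formula for a family of matrix valued orthogonal polynomials (MVOP), and a limit law for the zeros of their determinants. No result of \cite{Kui24} is used in the proof.

\subsection{Matrix valued orthogonal polynomials}

Given positive numbers $a_{jk}$ and $b_{jk}$, $j,k=1,2,3$, let
\begin{equation}\label{W}
W(z)=T_1(z)T_2(z)T_3(z),\qquad
T_j(z)=\begin{pmatrix} a_{j1}&b_{j1}&0\\ 0&a_{j2}&b_{j2}\\ b_{j3}z&0&a_{j3}\end{pmatrix}.
\end{equation}
Our standing assumptions are those of \cite{Kui24}:
\begin{gather}
a_{1k}a_{2k}a_{3k}=1,\qquad b_{1k}b_{2,k+1}b_{3,k+2}=1,\qquad
a_{k1}a_{k2}a_{k3}=b_{k1}b_{k2}b_{k3}, \label{eqs}\\
a_{11}b_{21}\neq a_{22}b_{11}\quad\text{or}\quad a_{12}b_{22}\neq a_{23}b_{12}. \label{ineq}
\end{gather}
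In \eqref{eqs} we let $k=1,2,3$ and read indices modulo $3$. With $\T$ the unit circle, $P_N$ is the monic $3\times3$ matrix polynomial of degree $N$ for which
\begin{equation}\label{ortho}
\oint_{\T}P_N(z)\frac{W(z)^{2N}}{z^{2N}}\,z^j\,dz=0_3,\qquad j=0,\ldots,N-1.
\end{equation}
These polynomials enter the correlation kernel of random lozenge tilings of a regular hexagon with periodic weights, and they exist uniquely for every $N$, see \cite{DK21,GK21}. For large $N$, existence and uniqueness also come out of our argument (Remark \ref{rem:exist}).

\subsection{The spectral curve}

Let $\mathcal R$ be the compact Riemann surface of $\det(\lambda I_3-W(z))=0$. We show in Section \ref{sec2} that this equation reads
\begin{equation}\label{curve}
(\lambda-z-1)^3=Q\lambda z,\qquad\text{with } Q>27.
\end{equation}
Thus $\mathcal R$ has one point $p_0$ with $z=0$, one point $p_1$ with $\lambda=0$, and one point $p_\infty$ with $z=\infty$. Besides $0$ and $\infty$, the branch points in the $z$-plane are the roots $0<z_{\min}<1<z_{\max}$ of $27(1+z)^2=4Qz$.

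We number the eigenvalues of $W(z)$ so that $|\lambda_1|\geq|\lambda_2|\geq|\lambda_3|$, and $\lambda_j$ defines the $j$th sheet of $\mathcal R$. The inequalities are strict for non-real $z$, because \eqref{curve} is a Harnack curve \cite{KO06,KOS06}. This fact serves only to label the sheets. We write $\Gamma_j$ for the circle $|z|=1$ on the $j$th sheet, and $E(z)$ for a matrix whose $j$th column is an eigenvector for $\lambda_j(z)$. The scaling of the columns does not affect the statements below.

\subsection{Asymptotic formula for MVOP}

Put $D=\C\setminus(\T\cup[z_{\min},z_{\max}])$ and
\[
d_N(z)=\begin{cases} 1+|z|, & N \text{ even},\\[2pt] |(z-z_{\min})(z-z_{\max})|^{1/2}, & N\text{ odd}.\end{cases}
\]

\begin{theorem}\label{thm1}
Assume \eqref{eqs} and \eqref{ineq}. There are analytic functions $G,A_N:D\to\C^{3\times3}$ and a constant matrix $L$ such that
\begin{equation}\label{main}
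P_N(z)=L^N\left(A_N(z)+\OO\left(\frac{e^{-cN}}{d_N(z)}\right)\right)G(z)^N\qquad\text{as }N\to\infty,
\end{equation}
uniformly on each compact subset of $\overline\C\setminus\T$, with $c>0$ depending on that subset. On $(z_{\min},z_{\max})$ one takes boundary values from either side. In addition:
\begin{enumerate}
\item[\rm(a)] $G=E\diag(e^{g_1},e^{g_2},e^{g_3})E^{-1}$, where $g_j(z)=\log z+\OO(z^{-1/3})$ as $z\to\infty$.
\item[\rm(b)] $L$ is lower triangular with unit diagonal, and $L^NG(z)^N=z^NI_3+\OO(z^{N-1})$ as $z\to\infty$, for each $N$.
\item[\rm(c)] $A_N$ is one function $A_e$ for all even $N$ and one function $A_o$ for all odd $N$. Both tend to $I_3$ at infinity.
\item[\rm(d)] The boundary values from above and below on $(z_{\min},1)\cup(1,z_{\max})$ are related by
\begin{equation}\label{jumps}
G_+=G_-J,\qquad (A_N)_+=(A_N)_-J^N,\qquad J=E\diag(1,-1,-1)E^{-1}.
\end{equation}
\item[\rm(e)] $G^{\pm2}$, $A_e$ and $A_oG$ extend analytically to $\C\setminus\T$. For odd $N$,
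\[ P_N=L^N\left(A_oG+\OO(e^{-cN})\right)G^{N-1} \]
uniformly on each compact subset of $\overline\C\setminus\T$, the points $z_{\min}$ and $z_{\max}$ included.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
This is \cite[Theorem 1.3]{Kui24}, with part (e) added. There the error term is written with $1+|z|$ for both parities. Since $d_N(z)$ is comparable to $1+|z|$ outside any neighborhood of $\{z_{\min},z_{\max}\}$, the two bounds differ only at these two points and only for odd $N$. The modification is necessary: we prove in the appendix that the bound with $1+|z|$ is false there in general. We also prove that (d) cannot include the endpoints, and that $c$ has to depend on the compact set, as it does in the proof in \cite{Kui24}.
\end{remark}

The functions $G$ and $A_N$ are given explicitly in \eqref{Gdef} and \eqref{Adef}.

\subsection{Limiting zero distribution of $\det P_N$}

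The second result is \cite[Theorem 1.4]{Kui24}.

\begin{theorem}\label{thm2}
Assume \eqref{eqs} and \eqref{ineq}. The contour $\Gamma_1\cup\Gamma_2$ carries a probability measure $\mu$ with a positive real analytic density and the following properties. Here $\mu_*$ is the image of $\mu$ on $\T$ under the $z$-coordinate.
\begin{enumerate}
\item[\rm(a)] If $h$ is continuous on $\mathcal R$ and harmonic off $\Gamma_1\cup\Gamma_2$, then
$\int h\,d\mu=h(p_\infty)-h(p_1)+h(p_0)$.
\item[\rm(b)] $\Re(g_1+g_2+g_3)(z)=3\int\log|z-s|\,d\mu_*(s)$ for $z\in\C\setminus\T$.
\item[\rm(c)] The normalized zero counting measures of $\det P_N$ tend to $\mu_*$ in the weak$^*$ sense.
\end{enumerate}
\end{theorem}

A formula for the density is in \eqref{mudef}.

\subsection{Overview}

The proof in \cite{Kui24} first constructs $\mu$ as an equilibrium measure with the $S$-property for a bipolar Green's kernel on $\mathcal R$. It then takes a $6\times6$ Riemann-Hilbert problem through the four transformations of a Deift-Zhou analysis, with a global parametrix for each parity of $N$. We know of no other proof. The recent work of van Horssen and Kuijlaars \cite{vHK26} on the tiling model builds on the same analysis.

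We start instead from the fact that \eqref{ortho} is a linear relation between $\lambda^{2N}$, $z^{2N}$ and $1$. The cubic \eqref{curve} is symmetric in $\lambda$, $-z$ and $-1$. Accordingly $\mathcal R$ splits into three annuli, and in each of them one of the three terms is exponentially smaller than the other two. A single residue computation, \eqref{inteq} below, then gives both the leading term and the error bound. This is done in Section \ref{sec4}. Sections \ref{sec2} and \ref{sec3} set up the objects that do not depend on $N$, and the theorems follow in Section \ref{sec5}. The measure $\mu$ plays no part in the proof of Theorem \ref{thm1}.

Several ingredients are due to others. The equation \eqref{curve}, the position of $p_\infty,p_1,p_0$ and of the $\Gamma_j$ on the torus, and the eigenvector with its real zero were found in \cite{Kui24}. Section \ref{sec2} rederives what we need of this. The three annuli appear in \cite[Lemma 4.2]{Kui24}, and the parametrix of that paper already uses antiperiodic functions on a doubled torus. For our function $\zeta$, the differential $3\,d\log\zeta$ is the one called $\omega$ in \cite{vHK26}. Pairing MVOP with an eigenvector to obtain scalar functions on $\mathcal R$ goes back to \cite{Ber23,Cha21,GK21}. Deriving strong asymptotics from a scalar integral equation on a Riemann surface is an idea of Nuttall \cite{Nut90}, developed further in \cite{AVA04,Sue00}. What we add is the symmetric use of the three terms. It leads to an equation without singular integrals, in which the leading term appears as a residue and need not be constructed beforehand.

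\section{Spectral curve}\label{sec2}

\subsection{Equation and real ovals}

\begin{lemma}\label{lem:curve}
\begin{enumerate}
\item[\rm(a)] The characteristic equation of $W(z)$ is \eqref{curve}.
\item[\rm(b)] $\mathcal R$ has genus one, $\divis(z)=3p_0-3p_\infty$, and $\divis(\lambda)=3p_1-3p_\infty$.
\item[\rm(c)] The real points of $\mathcal R$ form two disjoint closed curves. The bounded oval consists of $\lambda_2$ and $\lambda_3$ over $[z_{\min},z_{\max}]$. The unbounded oval contains $p_\infty$, $p_1$ and $p_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $x=\lambda-z-1$. Multiplying out \eqref{W} and using \eqref{eqs}, we get
\begin{equation}\label{matrix}
\lambda I_3-W(z)=\begin{pmatrix} x&-w_{12}&-w_{13}\\ -w_{21}z&x&-w_{23}\\ -w_{31}z&-w_{32}z&x\end{pmatrix}
\end{equation}
with constants $w_{jk}>0$. In particular,
\begin{equation}\label{wk}
w_{k,k+1}=b_{1k}a_{2,k+1}a_{3,k+1}+a_{1k}b_{2k}a_{3,k+1}+a_{1k}a_{2k}b_{3k},\qquad k=1,2,3.
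\end{equation}
The determinant of \eqref{matrix} is $x^3-Qzx-w_{12}w_{23}w_{31}z-w_{13}w_{21}w_{32}z^2$ for a constant $Q$. By \eqref{eqs} we have $\det W=\prod_j\det T_j=(1+z)^3$, so setting $\lambda=0$ gives
\[ w_{12}w_{23}w_{31}z+w_{13}w_{21}w_{32}z^2=Qz(1+z). \]
Hence the determinant is $x^3-Q\lambda z$, and $Q=w_{12}w_{23}w_{31}$. The nine terms in \eqref{wk} have product $1$, so $Q\geq27$ by the arithmetic-geometric mean inequality. By \eqref{ineq} the first two terms in \eqref{wk} differ for $k=1$ or $k=2$, and so $Q>27$.

(b) In the coordinates $(y_0:y_1:y_2)=(\lambda:-z:-1)$ the curve is $(y_0+y_1+y_2)^3=Qy_0y_1y_2$. At a singular point,
\[ 3(y_0+y_1+y_2)^2=Qy_0y_1=Qy_1y_2=Qy_0y_2. \]
If the common value is zero, then all $y_j$ vanish. Otherwise $y_0=y_1=y_2$ and $Q=27$. So the cubic is smooth and has genus one. Each line $y_j=0$ meets it in a single point, with multiplicity three, which gives the divisors.

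(c) The discriminant of \eqref{curve} in $\lambda$ is
\begin{equation}\label{disc}
\prod_{j<k}(\lambda_j-\lambda_k)^2=-27Q^2z^2(z-z_{\min})(z-z_{\max}).
\end{equation}
So there are three real eigenvalues on $[z_{\min},z_{\max}]$, and one for all other real $z\ne0$. For $z>0$ the entries of $W(z)$ are positive, and by Perron's theorem $\lambda_1$ is positive, simple and strictly dominant. Therefore $\lambda_2$ and $\lambda_3$ meet at $z_{\min}$ and $z_{\max}$ and form a closed curve. The remaining real points form a second closed curve, with one point above each $z\in\mathbb R\cup\{\infty\}$.
\end{proof}

\subsection{Complex torus}

\begin{lemma}\label{lem:torus}
We can identify $\mathcal R$ with $\C/\mathcal L$, where $\mathcal L=3\Z+it\Z$ and $t>0$, so that the following hold in the coordinate $u\in\C$.
\begin{enumerate}
\item[\rm(a)] Complex conjugation is $u\mapsto\bar u$. The unbounded oval is $\Im u=0$, the bounded oval is $\Im u=t/2$, and $p_\infty,p_1,p_0$ are $u=-1,0,1$.
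\item[\rm(b)] $z(u)z(-u)=1$. Modulo $\mathcal L$, we have $|z|<1$ exactly for $0<\Re u<\frac32$, and $|\lambda|<1$ exactly for $-\frac12<\Re u<1$.
\item[\rm(c)] $\Gamma_3$ is $\Re u=0$, and $\Gamma_1\cup\Gamma_2$ is $\Re u=\frac32$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $p_1$ as the origin of the torus. Conjugation lifts to a reflection of the $u$-plane, which is $u\mapsto\bar u$ after a rotation. The lattice is then rectangular or rhombic. A rhombic lattice gives a connected real locus, so ours is rectangular, and we scale it to $\mathcal L$. By Abel's theorem and Lemma \ref{lem:curve}(b), $p_0$ and $p_\infty$ have order three. They are distinct and lie on $\Im u=0$. So they are $1$ and $-1$, after replacing $u$ by $-u$ if necessary.

(b) Comparing divisors, and using $z(0)=-1$ and $\lambda(1)=1$, we find $z(u)z(-u)=1$ and $\lambda(u)=-z(1-u)$. If $\Re u\in\frac32\Z$, then $\bar u\equiv-u$, and so $|z(u)|=1$. The maximum principle gives $|z|<1$ for $0<\Re u<\frac32$, and hence $|z|>1$ for $-\frac32<\Re u<0$. The claim on $\lambda$ follows.

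(c) The points above $\T$ are those on $\Re u=0$, where $|\lambda|<1$, and those on $\Re u=\frac32$, where $|\lambda|>1$. So the number of eigenvalues with $|\lambda|<1$ is constant on $\T$. It is one, since $W(-1)$ has eigenvalues $0$ and $\pm i\sqrt Q$.
\end{proof}

\subsection{An eigenvector of $W$}

For $n>0$ let $\vartheta_n(u)=\theta_1(iu/t\mid in/t)$, where $\theta_1(\cdot\mid\tau)$ is the odd Jacobi theta function with zeros on $\Z+\tau\Z$. Then $\vartheta_n$ is entire, and its zeros are simple and form the lattice $n\Z+it\Z$. It satisfies $\vartheta_n(u+it)=-\vartheta_n(u)$ and $\vartheta_n(u+n)=-e^{\pi(2u+n)/t}\vartheta_n(u)$. Consequently,
\begin{equation}\label{theta}
\frac{\vartheta_n(u-a)}{\vartheta_n(u-b)}\quad\text{has period $it$ and gains a factor $e^{2\pi(b-a)/t}$ under $u\mapsto u+n$.}
\end{equation}

\begin{lemma}\label{lem:e}
There is a meromorphic function $\vec e=(e_1,e_2,e_3)^T$ on $\C$ with $W(z)\vec e=\lambda\vec e$ and
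\[ \vec e(u+it)=\vec e(u),\qquad \vec e(u+3)=r\,\vec e(u),\qquad r\in\mathbb R\setminus\{0\}. \]
Its only poles are on $-1+\mathcal L$, where $e_j$ has a pole of exact order $j$.
\end{lemma}

\begin{proof}
The cross product of the first two rows of \eqref{matrix} is
\begin{equation}\label{cross}
\left(w_{13}x+w_{12}w_{23},\ \ w_{23}x+w_{13}w_{21}z,\ \ x^2-w_{12}w_{21}z\right)^T.
\end{equation}
On $\mathcal R$ it lies in the kernel of \eqref{matrix}. By \eqref{curve}, $x$ has a double pole at $p_\infty$, so the entries of \eqref{cross} have poles of orders $2,3,4$ there, and no others. All three entries vanish at
\begin{equation}\label{star}
x^*=-\frac{w_{12}w_{23}}{w_{13}},\qquad z^*=\frac{w_{12}w_{23}^2}{w_{13}^2w_{21}}.
\end{equation}
For these values \eqref{matrix} is singular, so they define a real point $u^*\not\equiv-1$ of $\mathcal R$. Thus $\Im u^*\in\frac t2\Z$. Let $\vec e$ be \eqref{cross} multiplied by $\vartheta_3(u+1)/\vartheta_3(u-u^*)$. By \eqref{theta} it has the stated properties, with $r=e^{2\pi(1+u^*)/t}$.
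\end{proof}

\section{The $g$-function and the matrices $G$ and $L$}\label{sec3}

\subsection{A product of tangents}

Define
\begin{equation}\label{zeta}
\zeta(u)=i\lim_{M\to\infty}\prod_{m=-M}^{M}\tan\frac{\pi(u+imt)}{2}.
\end{equation}
The factors tend to $\pm i$ exponentially fast as $m\to\pm\infty$. So $\zeta$ is meromorphic, with simple zeros on $2\Z+it\Z$, simple poles on $1+2\Z+it\Z$, and no other zeros or poles. It is a Jacobi elliptic function, but we only need the following properties, which are read off from the factors:
\begin{equation}\label{zetaprop}
\begin{gathered}
\zeta(u+1)=1/\zeta(u),\qquad \zeta(u+it)=-\zeta(u),\\
|\zeta(u)|<1\ \text{ if } |\Re u|<\tfrac12,\qquad |\zeta(u)|=1\ \text{ if }\Re u\in\tfrac12+\Z.
\end{gathered}
\end{equation}

Let $\Omega$ be the rectangle $|\Re u|<\frac32$, $|\Im u|<\frac t2$. By Lemma \ref{lem:torus} its boundary lies above $\T\cup[z_{\min},z_{\max}]$. So for $z\in D$ each point $(z,\lambda_j(z))$ has a unique representative $u_j=u_j(z)$ in $\Omega$.

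\begin{definition}
Let $\gamma=\kappa z\zeta^3/\lambda$, with the constant $\kappa\neq0$ chosen so that $\gamma/z\to1$ as $u\to-1$. For $z\in D\setminus\{0\}$ we put
\begin{equation}\label{Gdef}
G(z)=\sum_{j=1}^3\gamma(u_j)\,\Pi_j(z),\qquad \Pi_j=\prod_{k\neq j}\frac{W-\lambda_kI_3}{\lambda_j-\lambda_k}.
\end{equation}
\end{definition}

In the strip $|\Re u|<2$, the zeros and poles of $\zeta^3$ at $0$ and $1$ cancel against those of $z/\lambda$. So $\gamma$ has no zeros in this strip, and its only poles there are triple poles on $-1+it\Z$. Also $\gamma(u+it)=-\gamma(u)$.

The $\Pi_j$ are the spectral projections of $W$. Hence $G\vec e=\gamma\vec e$ on $\Omega$, and $G=E\diag(e^{g_j})E^{-1}$ with $g_j=\log\gamma(u_j)$. As $z\to\infty$ we have $u_j+1=\OO(z^{-1/3})$, so $g_j=\log z+\OO(z^{-1/3})$ for a suitable branch of the logarithm. This is Theorem \ref{thm1}(a).

\subsection{Properties of $G$ and $L$}

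We write $f\simeq\tilde f$ if $f-\tilde f$ is analytic at $u=-1$.

\begin{lemma}\label{lem:G}
\begin{enumerate}
\item[\rm(a)] $G^{\pm1}$ are analytic in $D$, and $G_+=G_-J$ as in \eqref{jumps}. Near $z_0\in\{z_{\min},z_{\max}\}$ we have $G^{\pm1}=\OO(|z-z_0|^{-1/2})$. The functions $G^{\pm2}$ are analytic in $\C\setminus\T$.
\item[\rm(b)] There is a lower triangular matrix $L$ with unit diagonal such that
\begin{equation}\label{Ldef}
(z/\gamma)^N\vec e\simeq L^N\vec e\qquad\text{for all }N\geq0,
\end{equation}
and $zG(z)^{-1}=L+\OO(z^{-1})$ as $z\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $n\in\Z$ the sum $G^n=\sum_j\gamma(u_j)^n\Pi_j$ is symmetric in the $u_j$, hence analytic in $D\setminus\{0\}$. When $z$ crosses $(z_{\min},z_{\max})$, the second and third points cross the bounded oval and the first does not. So $u_2$ and $u_3$ jump by $\pm it$, and $\gamma(u_2)$ and $\gamma(u_3)$ change sign. This is the jump of $G$, and it shows that $G^{\pm2}$ have no jump.

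By \eqref{curve} and \eqref{disc}, $\Pi_j=\OO(|z|^{-2/3})$ near $0$ and $\Pi_j=\OO(|z-z_0|^{-1/2})$ near $z_0$. The same bounds hold for $G^n$, and an isolated singularity with such a bound is removable.

(b) The principal parts of $e_1,e_2,e_3$ at $-1$ are a basis for the principal parts of order at most three. The function $z/\gamma$ is analytic at $-1$ with value $1$. Multiplication by it therefore acts on this basis through a lower triangular matrix $L$ with unit diagonal. Iteration gives \eqref{Ldef}.

The matrix $B=zG^{-1}-L$ grows at most polynomially by \eqref{disc}, so it is meromorphic at $z=\infty$. We have $B\vec e\simeq0$. The non-zero terms of $\sum_kB_{jk}(z)e_k$ have orders at $u=-1$ that are distinct modulo $3$, so their poles cannot cancel. Each term is thus analytic at $-1$, and this forces $B(\infty)=0$.
\end{proof}

Part (b) gives $G^N=z^N(L^{-N}+\OO(z^{-1}))$, which is Theorem \ref{thm1}(b).

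\section{The integral equation}\label{sec4}

Our task is now to find the limit of
\begin{equation}\label{f0}
f_0=\gamma^{-N}L^{-N}P_N(z)\,\vec e .
\end{equation}
The dependence on $N$ is suppressed in the notation.

\subsection{A three-term identity}

\begin{lemma}\label{lem:f}
The function \eqref{f0} belongs to a sequence $(f_k)_{k\in\Z}$ of $\C^3$-valued meromorphic functions on $\C$ with
\begin{gather}
f_k(u+it)=(-1)^Nf_k(u),\qquad f_{k+3}(u+3)=rf_k(u),\label{fper}\\
f_{k-1}(u)+f_{k+1}(u)=-\zeta(u-k)^{6N}f_k(u).\label{three}
\end{gather}
In the strip $|\Re u-k|<2$, the function $f_k$ can have poles only at points of $-1+\mathcal L$ with $\Re u=k\pm1$. Moreover, $f_0\simeq\vec e$.
\end{lemma}

\begin{proof}
The polynomial $P_NW^{2N}$ has degree at most $3N$, and \eqref{ortho} says that it contains none of the powers $z^N,\ldots,z^{2N-1}$. So there are matrix polynomials $U$ and $V$ with
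\[ P_NW^{2N}+z^{2N}U+V=0_3,\qquad \deg U\leq N,\quad\deg V\leq N-1. \]
We apply this to $\vec e$ and multiply on the left by $(\kappa\lambda zL)^{-N}$. The result is $X_0+X_1+X_{-1}=0$. The table lists the three terms, with lower bounds for their orders of vanishing:
\[
\begin{array}{l|ccc}
 & u\equiv-1 & u\equiv0 & u\equiv1\\ \hline
X_{-1}=(\lambda z)^{-N}(\kappa L)^{-N}V\vec e & 3N & -3N & -3N\\
X_0=(\lambda/z)^N(\kappa L)^{-N}P_N\vec e & -3N-3 & 3N & -3N\\
X_1=(z/\lambda)^N(\kappa L)^{-N}U\vec e & -3N-3 & -3N & 3N
\end{array}
\]
There are no other poles. Extend the sequence by $X_{k+3}=X_k$ and put
\[ f_k(u)=\zeta(u-k)^{-3N}X_k(u). \]
For $k=0$ this is \eqref{f0}. The relations \eqref{fper} and \eqref{three} follow from Lemma \ref{lem:e}, from \eqref{zetaprop}, and from $X_{k-1}+X_k+X_{k+1}=0$.

In $|\Re u-k|<2$ and modulo $it$, the factor $\zeta(u-k)^{-3N}$ has a single pole, of order $3N$ at $k$, and it has zeros of order $3N$ at $k\pm1$. Together with the table this locates the poles of $f_k$. Finally, $P_N$ is monic and $z^{-1}\vec e\simeq0$, so $z^{-N}P_N\vec e\simeq\vec e$. By \eqref{Ldef}, $f_0\simeq L^{-N}(z/\gamma)^N\vec e\simeq\vec e$.
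\end{proof}

\subsection{The main estimate}

Let $\epsilon\in\{0,1\}$ be the parity of $N$. As Cauchy kernel we take the classical Kronecker function
\begin{equation}\label{K}
K(w)=e^{\pi\epsilon w/t}\,\frac{\vartheta_6'(0)\,\vartheta_6(w+\beta)}{\vartheta_6(\beta)\,\vartheta_6(w)},
\qquad \beta=\frac{it}{2}-2(1+\Re u^*)-3\epsilon.
\end{equation}
Here $\vartheta_6(\beta)\ne0$, because $\Im\beta=t/2$. The poles of $K$ are simple and lie on $6\Z+it\Z$, and the residue at $0$ is $1$. Since $r$ is real, $r^2=e^{4\pi(1+\Re u^*)/t}$, and \eqref{theta} gives
\begin{equation}\label{Kper}
K(w+it)=(-1)^NK(w),\qquad K(w+6)=-r^{-2}K(w).
\end{equation}
We define
\begin{equation}\label{psi}
\psi(u)=-\Res_{v=-1}\ \vec e(v)K(v-u).
\end{equation}
This is a combination of $K$, $K'$ and $K''$ at $-1-u$, with constant vector coefficients. So its poles lie on $-1+6\Z+it\Z$ and have order at most three. Both $K$ and $\psi$ depend on $N$ only through $\epsilon$.

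\begin{proposition}\label{prop}
The difference $f_0-\psi$ is analytic in the strip $|\Re u|<\frac32$. On each compact subset of the strip it is $\OO(e^{-cN})$ for some $c>0$.
\end{proposition}

\begin{proof}
Fix $0<\eta<\frac12$. Let $\ell_0$ be the line $\Re u=0$, let $\ell_{\pm1}$ be the lines $\Re u=\pm(1+\eta)$, and let $\ell_{k+3}=\ell_k+3$. Each $\ell_k$ is within distance $\eta$ of $k$. By \eqref{zetaprop} there is $\rho<1$, independent of $k$, with
\[ |\zeta(v-k)|^6\leq\rho\qquad\text{for } v\in\ell_k. \]
Let $S_k$ be the open strip between $\ell_{k-1}$ and $\ell_{k+1}$. By Lemma \ref{lem:f}, the functions $f_{\pm2}$ are analytic on $\overline{S_{\pm2}}$, and the only poles of $f_0$ in $\overline{S_0}$ are on $-1+it\Z$. All integrals below run upwards over one period $it$.

Let $k,n\in\{-2,0,2\}$ and $u\in S_k\setminus(-1+it\Z)$. The function $f_n(v)K(v-u)$ has period $it$ in $v$. Since $f_0\simeq\vec e$, the residue theorem gives
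\[
\frac{1}{2\pi i}\left(\int_{\ell_{n+1}}-\int_{\ell_{n-1}}\right)f_n(v)K(v-u)\,dv=\delta_{nk}f_k(u)-\delta_{n0}\psi(u).
\]
Multiply by $i^n$ and sum over $n$. By \eqref{fper} and \eqref{Kper}, the expression $i^nf_n(v)K(v-u)$ is unchanged when $n$ and $v$ both increase by $6$. So the integral with $f_{-2}$ over $\ell_{-3}$ can be replaced by the one with $f_4$ over $\ell_3$. Each of the lines $\ell_j$, $j=-1,1,3$, then carries the function $i^{j-1}(f_{j-1}+f_{j+1})$. By \eqref{three} we obtain
\begin{equation}\label{inteq}
i^kf_k(u)=\psi(u)+\sum_{j=-1,1,3}\frac{i^j}{2\pi}\int_{\ell_j}\zeta(v-j)^{6N}f_j(v)K(v-u)\,dv,
\qquad u\in S_k,
\end{equation}
for $k=-2,0,2$. The integrals are analytic in $S_k$.

Let $m_N=\max_{j=-1,1,3}\max_{\ell_j}\|f_j\|$, which is finite. By \eqref{fper}, it is at most a constant times $\max_{k=-2,0,2}\max_{\ell_k}\|f_k\|$. We bound the latter by \eqref{inteq}. For $u\in\ell_k$ and $v\in\ell_j$, the functions $\psi(u)$ and $K(v-u)$ stay away from their poles. Hence
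\[ m_N\leq C(1+\rho^Nm_N), \]
with $C$ independent of $N$. It follows that $m_N\leq 2C$ for large $N$. Now \eqref{inteq} yields
\begin{equation}\label{est}
i^kf_k=\psi+\OO(\rho^N)\quad\text{on compact subsets of }S_k,\qquad k=-2,0,2.
\end{equation}
The strips $S_0=\{|\Re u|<1+\eta\}$ exhaust $|\Re u|<\frac32$ as $\eta\to\frac12$, and the proposition follows.
\end{proof}

\begin{remark}\label{rem:exist}
A polynomial of degree less than $N$ that satisfies \eqref{ortho} leads to $f_0\simeq0$, and so to \eqref{inteq} with $\psi=0$. Then $m_N\leq C\rho^Nm_N$, and the polynomial is zero if $N$ is large. The square linear system for the coefficients of $P_N$ is therefore uniquely solvable for large $N$.
\end{remark}

\section{Remaining proofs}\label{sec5}

\subsection{Proof of Theorem \ref{thm1}}

Parts (a) and (b), and the claims on $G$ in (d) and (e), were proved in Section \ref{sec3}. By Lemma \ref{lem:G}(a), the function
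\[ H_N=L^{-N}P_NG^{\epsilon-N} \]
is analytic in $\C\setminus\T$. By Lemma \ref{lem:G}(b) we have $L^{-N}P_NG^{-N}=I_3+\OO(z^{-1})$ as $z\to\infty$, for each $N$. So $z^{1-\epsilon}(H_{N+2}-H_N)$ is analytic at infinity.

Take $E=(\vec e(u_1),\vec e(u_2),\vec e(u_3))$. The function $\vec e$ has finitely many zeros modulo $\mathcal L$, and the eigenvalues are distinct away from the branch points. So $E$ is invertible for all but finitely many $z$. On a circle $|z|=R\neq1$ that avoids these points, $E^{-1}$ and the $\gamma(u_j)$ are bounded, and the $u_j$ stay in a compact subset of $|\Re u|<\frac32$. Since $H_N\vec e=\gamma^\epsilon f_0$ on $\Omega$, Proposition \ref{prop} shows that $H_{N+2}-H_N=\OO(e^{-cN})$ on this circle.

If $R<1$, we apply the maximum principle to $H_{N+2}-H_N$ in $|z|\leq R$. If $R>1$, we apply it to $z^{1-\epsilon}(H_{N+2}-H_N)$ in $|z|\geq R$. We may take $R$ arbitrarily close to $1$. Summing a geometric series, we find for each parity an analytic function $H$ on $\C\setminus\T$ with
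\begin{equation}\label{Hest}
H_N(z)=H(z)+\OO\left(e^{-cN}(1+|z|)^{\epsilon-1}\right)
\end{equation}
on each compact subset of $\overline\C\setminus\T$.

Put $A_N=HG^{-\epsilon}$. Then \eqref{Hest} is \eqref{main} for even $N$, and it is the estimate in (e) for odd $N$. In the odd case we multiply \eqref{Hest} on the right by $G^{-1}$, which is $\OO(1/d_N(z))$ by Lemma \ref{lem:G}, and we obtain \eqref{main} again. The jump of $A_N$ in (d) comes from that of $G$, since $J^2=I_3$ and $J$ commutes with $G_\pm$. For a fixed large $N$ we have $A_N=L^{-N}P_NG^{-N}+\OO(z^{-1})\to I_3$ as $z\to\infty$, which proves (c). \qed

\medskip
The proof shows that $A_N\vec e=\psi$ on $\Omega$, that is,
\begin{equation}\label{Adef}
A_N=\big(\psi(u_1),\psi(u_2),\psi(u_3)\big)\,\big(\vec e(u_1),\vec e(u_2),\vec e(u_3)\big)^{-1}.
\end{equation}

\subsection{Proof of Theorem \ref{thm2} (a) and (b)}

Parametrize $\Gamma_1\cup\Gamma_2$ by $u=\frac32+iy$, $0\leq y<t$, and define
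\begin{equation}\label{mudef}
d\mu=\sigma(y)\,dy,\qquad \sigma(y)=\sum_{m\in\Z}\frac{1}{\cosh\pi(y+mt)}.
\end{equation}
The density is positive and real analytic, and the total mass is $\int_{\mathbb R}dy/\cosh\pi y=1$.

(a) Lift $h$ to $\C$ and put $M(a)=\int_{\mathbb R}h(a+iy)\,dy/\cosh\pi y$. The map $\tan\frac\pi2(u-k)$ takes the strip $|\Re u-k|<\frac12$ onto the unit disk. It turns the mean value property into
\[ h(k)=\tfrac12M(k-\tfrac12)+\tfrac12M(k+\tfrac12),\qquad k=-1,0,1. \]
The alternating sum telescopes to $h(-1)-h(0)+h(1)=\frac12M(-\frac32)+\frac12M(\frac32)=\int h\,d\mu$.

(b) Since $|\zeta|=1$ on $\Re u=\pm\frac32$, the function $\log|\gamma|$ on $\overline\Omega$ defines a continuous function on $\mathcal R\setminus\{p_\infty\}$. It is harmonic off $\Gamma_1\cup\Gamma_2$. By \eqref{zeta},
\begin{equation}\label{logder}
\frac{\zeta'(u)}{\zeta(u)}=\sum_{m\in\Z}\frac{\pi}{\sin\pi(u+imt)}=\mp\pi\sigma(y)\qquad\text{for }u=\pm\tfrac32+iy.
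\end{equation}
So the normal derivative of $\log|\gamma|$ jumps by $6\pi\sigma$ across $\Gamma_1\cup\Gamma_2$, and its distributional Laplacian is $6\pi\mu$. Summing over the sheets, we see that $\Re(g_1+g_2+g_3)$ is continuous on $\C$ with Laplacian $6\pi\mu_*$. The difference of the two sides in (b) is therefore harmonic in $\C$. It tends to zero at infinity, so it vanishes. \qed

\begin{remark}
The same computation recovers \cite[Theorem 1.7]{Kui24}. The potential $U^\mu$ defined there has the same Laplacian on $\mathcal R$ as $-\log|\gamma|$. So $2U^\mu+2\log|z/\lambda|$ equals $-6\log|\zeta|$ on $\overline\Omega$, up to an additive constant. By \eqref{zetaprop} the latter function is zero on $\Gamma_1\cup\Gamma_2$ and positive on $\Gamma_3$, and \eqref{logder} is the $S$-property.
\end{remark}

\subsection{Proof of Theorem \ref{thm2} (c)}

We have to rule out that $\det A_N$ vanishes identically in the unit disk.

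\begin{lemma}\label{lem:zeros}
Let $\xi$ be a non-zero row vector. Suppose that $\xi\psi$ has zeros $v_1,v_2,v_3$, counted with multiplicity modulo $6\Z+it\Z$. Then
\[ -r^2e^{2\pi(3+v_1+v_2+v_3)/t}=e^{6\pi n/t}\qquad\text{for some integer } n\equiv N \pmod 2. \]
\end{lemma}

\begin{proof}
The function $\xi\psi(u)\prod_j\big(\vartheta_6(u+1)/\vartheta_6(u-v_j)\big)$ is entire. It is not identically zero, since $\psi\simeq\vec e$ by Proposition \ref{prop}. By \eqref{theta} and \eqref{Kper} it gains a factor $(-1)^N$ under $u\mapsto u+it$, so it has a Fourier expansion in the functions $e^{\pi nu/t}$ with $n\equiv N\pmod 2$. Under $u\mapsto u+6$ it gains the factor on the left of the claimed identity. Comparing a non-zero Fourier coefficient gives the result.
\end{proof}

If $\xi A_N(0)=0$ with $\xi\neq0$, then $\xi\psi=\xi A_N(z)\vec e$ has a triple zero at $u=1$. This contradicts Lemma \ref{lem:zeros}, as the left-hand side there would be negative. So $A_N$ is invertible at $0$ and at $\infty$, and $\det H$ is not identically zero in either component of $\C\setminus\T$.

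Off $\T$, the functions $\det P_N$ and $\det H_N$ have the same zeros. By \eqref{main} there are none in a fixed neighborhood of infinity if $N$ is large. By \eqref{Hest} and Hurwitz's theorem, their number outside any annular neighborhood of $\T$ remains bounded. Thus every weak$^*$ limit point $\nu$ of the normalized counting measures is a probability measure on $\T$. For large $|z|$, \eqref{main} and part (b) give
\[ \int\log|z-s|\,d\nu(s)=\lim_{N\to\infty}\frac{1}{3N}\log|\det P_N(z)|=\int\log|z-s|\,d\mu_*(s). \]
Expanding at infinity, we find that $\nu$ and $\mu_*$ have the same Fourier coefficients. Hence $\nu=\mu_*$. \qed

\appendix
\section{Appendix: the form of the error term}

We justify Remark \ref{rem:compare}. The proofs above do not depend on this appendix.

There is no freedom in the choice of $G$, $L$ and $A_N$ in $|z|>1$. Indeed, $L^{\pm N}$ grows only polynomially, so any formula \eqref{main} with properties (a)--(c) implies $\|P_N\vec e(u_j)\|^{1/N}\to|e^{g_j}|$ near infinity. This determines $G$, then $L$, and then $A_N$. It therefore suffices to study
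\[ R_N=L^{-N}P_NG^{-N}-A_N \]
for the objects constructed above.

\begin{proposition}
\begin{enumerate}
\item[\rm(a)] $G$ does not have finite boundary values at $z_{\min}$ or $z_{\max}$.
\item[\rm(b)] No single $c>0$ gives $R_N=\OO(e^{-cN})$ at all points of $D$ with $|z|>1$.
\item[\rm(c)] If $1+\Re u^*\notin3\Z$, then $R_N$ is unbounded near $z_{\max}$ for every large odd $N$.
\end{enumerate}
\end{proposition}

For an example of the condition in (c), let $\alpha\neq1$ be positive, take $a_{11}=a_{23}=\alpha$ and $a_{13}=a_{21}=1/\alpha$, and set all other parameters equal to $1$. Then $w_{12}=w_{13}=w_{21}=w_{23}=2+\alpha$. So $z^*=1$ by \eqref{star}, and $\Re u^*\in\frac32\Z$.

\begin{proof}
(a) Finite limits $G_\pm$ at an endpoint would be equal, since $G$ is continuous across the real line just outside $[z_{\min},z_{\max}]$. The matrix $J=2\Pi_1-I_3$ is analytic at the endpoint and differs from $I_3$ there. By \eqref{jumps} the common limit would be singular, whereas $G^2$ is invertible.

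(b) For $-\frac32<\Re u<-1-\eta$, the relations \eqref{fper}, \eqref{three} and \eqref{est} give
\[ R_N\vec e=f_0(u)-\psi(u)=r^{-1}\zeta(u+1)^{6N}\psi(u+3)+\OO(\rho^N). \]
The claim follows because $|\zeta(u+1)|\to1$ as $\Re u\to-\frac32$.

(c) The double eigenvalue at $z_{\min}$ is $-\frac12(1+z_{\min})$. So that branch point has $|z|<1$ and $|\lambda|<1$, and it lies in $0<\Re u<1$ by Lemma \ref{lem:torus}(b). Since $z(u)z(-u)=1$, the branch point above $z_{\max}$ is a point $b$ with $-1<\Re b<0$ and $\Im b=t/2$.

Let $N$ be odd. As $z$ decreases to $z_{\max}$, the conjugate points $u_2$ and $u_3$ tend to $b$ and $b-it$. Then $\vec e(u_2)-\vec e(u_3)\to0$, while
\[ R_N(z)\big(\vec e(u_2)-\vec e(u_3)\big)\to\pm2\big(f_0(b)-\psi(b)\big). \]
So it suffices to show that $f_0(b)\neq\psi(b)$. In \eqref{inteq} with $k=0$ and $u=b$ we may move $\ell_j$ to $\Re v=j$. This gives
\begin{equation}\label{laplace}
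f_0(b)-\psi(b)=\int_0^t\zeta(iy)^{6N}\sum_{j=-1,1,3}\frac{i^{j+1}}{2\pi}f_j(j+iy)K(j+iy-b)\,dy.
\end{equation}
The function $\zeta(iy)^2=\prod_m\tanh^2\frac\pi2(y+mt)$ is strictly log-concave on $(0,t)$ and symmetric about $t/2$. So the normalized measures $\zeta(iy)^{6N}dy$ tend to the point mass at $t/2$. Also $K(j+\frac{it}2-b)\neq0$, because $K$ has no real zeros. By \eqref{fper} and \eqref{est}, the quotient of \eqref{laplace} by $\int_0^t\zeta(iy)^{6N}dy$ therefore tends to a combination, with non-zero coefficients, of the three vectors $\psi(k+\frac{it}2)$, $k=-2,0,2$.

If this limit were zero, a non-zero row vector would annihilate all three vectors. Lemma \ref{lem:zeros} would then give $r^2=e^{6\pi(n-1)/t}$ with $n$ odd, that is, $1+\Re u^*\in3\Z$. This was excluded.
\end{proof}

\end{document}
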